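\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\onehalf}{$1\frac{1}{2}$}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Dead}{\mathit{Dead}}

\title{Limit-Sure Winning with Bounded Memory in Stochastic Games with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A player wins a stochastic game limit-surely if, for every $\eps>0$, she has a strategy that loses with probability at most $\eps$. Under imperfect information this property is undecidable, even for reachability and even without an opponent. We study the version in which the strategies may toss arbitrarily biased coins but must all fit in one finite memory, whose size is not given in advance.

Our main result is that this version is decidable, and \textsc{ExpTime}-complete, for all partially observable Markov decision processes with parity objectives. It comes with a dichotomy: either a memory of exponential size suffices for every $\eps$, or error $\eps$ requires $\Omega(\log(1/\eps))$ memory states. Once logarithmic memory is allowed, the problem is undecidable again. We also prove that an opponent makes it undecidable, for reachability objectives if he is imperfectly informed, and for B\"uchi objectives even if he is perfectly informed.
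\end{abstract}

\section{Introduction}

Stochastic games with imperfect information model a controller that sees only part of the system it drives. Their quantitative analysis is undecidable, so attention has gone to qualitative questions. Gripon and Serre \cite{GS} and Bertrand, Genest and Gimbert \cite{BGG} showed that one can decide whether the first player, Eve, wins a reachability or B\"uchi game with probability $1$ against the second player, Adam.

Probability $1$ is often too much to ask. If Eve must wait for an event that she cannot see and then commit herself, she always runs some risk, but she can make it as small as she likes. She is then said to win \emph{limit-surely}. Gripon and Serre close their paper by asking for an algorithm for this mode of winning. Gimbert and Oualhadj \cite{GO} showed that there is none, even when Adam is absent and Eve is blind. Most later positive results therefore restrict the arena.

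The strategies in the undecidability proof count, and their memory grows as the error tends to $0$. Concurrent reachability games with perfect information behave differently: there, only the probabilities of the strategy need to depend on the error \cite{dAHK}. This is also what an implementation calls for, namely one finite controller whose reliability is tuned by adjusting its coins.

In this paper we ask whether such a controller exists. We put no restriction on the arena, and no bound on the memory is supplied. Our results are as follows.
\begin{itemize}
\item Without Adam, that is, for partially observable Markov decision processes, the problem is \textsc{ExpTime}-complete for reachability and for parity objectives (Theorems~\ref{th:reach}--\ref{th:parity}). If the answer is positive, exponential memory suffices. If it is negative, error $\eps$ needs $\Omega(\log(1/\eps))$ memory states. As logarithmic memory already leads to undecidability, this locates the exact growth rate of memory at which the limit-sure problem becomes undecidable.
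\item When Eve is blind, the reachability problem is solved exactly by the Markov monoid algorithm, which was designed as an incomplete test for limit-sure winning (Corollary~\ref{cor:blind}).
\item With Adam, the problem is undecidable for reachability, and for B\"uchi objectives even if he is perfectly informed (Theorem~\ref{th:two}).
\end{itemize}
The decidability proof has two main steps. The first shows that the relative sizes of Eve's small probabilities do not matter: any controller with vanishing error can be replaced by nested loops, each of which is simply run for a long time. The second shows that the nesting depth need not exceed the number of states.
\smallskip

\noindent{\bf Related work.} The closest results are the following. Chatterjee, Chmel\'{\i}k and Tracol \cite{CCT} solve the \emph{almost-sure} parity problem for finite-memory strategies. We use their theorem in Section~\ref{sec:parity}, and their idea of merging memory states with the same recurrent states in Lemma~\ref{lem:algo}. The almost-sure problem remains decidable against a perfectly informed Adam \cite{CDNV}. Asadi, Chatterjee, Saona and Shafiee \cite{ACSS} show that the limit-sure problem is NP-complete when the memory size is \emph{fixed in advance}. They also use probabilities of the form $\eps^w$ and the forest formula, but they give no bound on the memory that may be needed.

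The operation $\sharp$ used below comes from \cite{GO} and from the Markov monoid of Fijalkow, Gimbert, Kelmendi and Oualhadj \cite{FGKO}. Fijalkow \cite{Fij} characterised this monoid by polynomial sequences of words. Linear bounds on the nesting of $\sharp$ are known for automata \cite{Kir,FGKO}. Their proofs rely on an inner loop having more classes than the loop around it, which fails in the presence of observations. Restricted arenas are treated in \cite{GO,FGKO,GO14,CDRS}, and recently, for approximating the value, in \cite{FGKPV}. Our lower bound on the error is reminiscent of the bound of Hellman and Cover \cite{HC} for hypothesis testing with finite memory.

\section{Definitions}

We compose relations from left to right. Let $\rho$ be a relation on a finite set and let $\rho^*$ be its reflexive and transitive closure. An element is \defin{$\rho$-recurrent} if it can be reached from every element that it can reach. The recurrent elements form a set that is closed under $\rho$ and is reachable from everywhere. Its strongly connected components are the \defin{recurrent classes}. We put
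$$\rho^\sharp=\{(q,q')\in\rho^*\mid q'\text{ is $\rho$-recurrent}\}.$$

\subsection{Arenas}

We use the model of \cite{GS}. An \defin{arena} has a finite set $S$ of states, finite sets of actions for Eve and Adam, and equivalence relations $\sim_E$ and $\sim_A$ on $S$. At each step the players choose their actions simultaneously, and the next state is drawn from a distribution $\delta(s,a,b)$. Each player observes his or her own actions and the equivalence class of the current state. Eve is \defin{blind} if $\sim_E$ has a single class. Adam is \defin{perfectly informed} if $\sim_A$ is equality.

When Adam has a single action we speak of a \defin{\onehalf-player} arena, or partially observable Markov decision process, and we write $\delta(s,a)$. Throughout, $n=|S|$, $\Sigma$ is the set of Eve's actions, $O=S/{\sim_E}$ is the set of her observations, $[s]\in O$ is the class of $s$, and $p$ is the least non-zero transition probability.

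\subsection{Strategies}

A \defin{strategy} maps what a player has observed so far to a distribution on actions. Adam may use any strategy. Eve uses finite-memory strategies, whose memory states we call \defin{nodes}.

A \defin{rule} is a triple $(m,a,u)$, where $m$ is a node, $a\in\Sigma$, and $u$ maps observations to nodes. It means: at node $m$, play $a$, and on observing $o$ move to node $u(o)$. A \defin{controller} consists of a finite set of nodes, an initial node, and for each node $m$ a distribution on the rules with source $m$. Thus both the action and the memory update may be random, as in \cite{CCT}.

\subsection{Objectives, Limit-Sure Winning}

A \defin{game} is an arena together with an initial state $s_0$ and an objective for Eve. A \defin{reachability} objective asks that a set $F$ of states be visited, and a \defin{B\"uchi} objective that it be visited infinitely often. A \defin{parity} objective gives each state an integer priority and asks that the least priority seen infinitely often be even.

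The \defin{error} of a controller is the supremum, over Adam's strategies, of the probability that the objective fails. Let $\err(k)$ be the infimum of the errors of controllers with at most $k$ nodes. Eve \defin{wins limit-surely with bounded memory} if $\err(k)=0$ for some $k$.

\begin{example}[from \cite{GO}]\label{ex:GO}
Eve is blind and alone. The states are $s_0,\ell,r$, a target sink $\top$ and a losing sink $\bot$. Action $b$ sends $s_0$ to $\ell$ or $r$ with equal probabilities, $\ell$ to $\top$, and $r$ to $\bot$. Under action $a$, the state $\ell$ survives with probability $2/3$, the state $r$ survives with probability $1/3$, and otherwise the play returns to $s_0$ (or stays there). The controller that repeats $ba^j$ has $j+1$ nodes and error $1/(2^j+1)$.

Bounded memory is not enough here. By Theorem~\ref{th:reach} the answer would not change if both survival probabilities were $1/2$, and then $\top$ and $\bot$ are equally likely.

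The reduction of \cite{GO} replaces $a$ by a run of a probabilistic automaton on a word chosen by Eve, where $\ell$ survives if the run accepts and $r$ survives if it rejects. If some word is accepted with probability above $1/2$, the same controllers achieve error $\eps$ with $O(\log(1/\eps))$ nodes. Otherwise every strategy has error at least $1/2$. Hence limit-sure winning with logarithmic memory is undecidable.
\end{example}

\section{Tactics and Plans}

In this section and the next we fix a \onehalf-player reachability game. We merge $F$ into one absorbing state $\top$. We also add an \defin{idle} action that leaves every state unchanged. This affects the memory by a factor of at most $n$. Indeed, a controller that idles is simulated by one that remembers the last observation and directly samples the next non-idle rule, playing arbitrarily if there is none. Idle rules let Eve pass from node to node at no cost.

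A \defin{configuration} is a pair $(s,m)$ of a state and a node. The \defin{arcs} of a rule $(m,a,u)$ are the pairs $\big((s,m),(t,u([t]))\big)$ with $\delta(s,a)(t)>0$.

Our first object records the moves whose probability does not vanish in the limit.

\begin{definition}
For finite sets of nodes $M$ and $N$, a \defin{tactic} $\rho:M\to N$ is a relation from $S\times M$ to $S\times N$ obtained as follows.
\begin{itemize}
\item Take a set of rules from $M$ to $N$, with at least one rule for each node of $M$. The set of their arcs is a tactic $M\to N$.
\item If $\rho:M\to N$ and $\rho':N\to L$ are tactics, so is $\rho\rho':M\to L$.
\item If $\rho:M\to N$ and $\rho':M'\to N'$ are tactics, so is $\rho\cup\rho':M\cup M'\to N\cup N'$.
\item If $\rho:M\to M$ is a tactic, so is $\rho^\sharp:M\to M$.
\end{itemize}
The \defin{height} of a tactic is the least nesting depth of $\sharp$ in an expression for it. A tactic is \defin{winning} if, for some $m\in M$, all successors of $(s_0,m)$ have state $\top$.
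\end{definition}

Every configuration of $S\times M$ has a successor under $\rho$. Union expresses both a random choice and a case distinction on the current node. For $\rho:M\to M$, the closure $\rho^*$ is a power of $\mathrm{id}\cup\rho$, so it is a tactic.

\begin{lemma}\label{lem:sound}
If a winning tactic has an expression of size $\ell$ whose sets of nodes have at most $k$ elements, then $\err(k')=0$ for some $k'=O(\ell k)$.
\end{lemma}

\begin{proof}
A \emph{procedure} from $M$ to $N$ is a controller with a copy of $M$ as entry nodes and a copy of $N$ as exit nodes, which almost surely reaches an exit. Its \emph{matrix} gives the distribution of the exit configuration for each entry configuration. We show by induction that every subexpression denotes the support of a limit of matrices of procedures that share one set of nodes. Each operation adds $O(k)$ nodes.

For a set of rules, choose among them uniformly. For a composition, link the two procedures by idle rules. For a union, toss a fair coin at the nodes where both parts are defined.

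For $\rho^\sharp$, let $A_i$ be matrices of procedures that tend to a matrix $A$ with support $\rho$. Repeat the $i$-th procedure, stopping with probability $\lambda$ before each repetition. The resulting matrix is $\lambda\sum_{j\ge0}(1-\lambda)^jA_i^j$. Let $i\to\infty$ and then $\lambda\to0$. We obtain the Ces\`aro limit of the powers of $A$, whose support is $\rho^\sharp$. The set of limits is closed, so this matrix has the required form.

For a winning tactic, the probability of exiting in state $\top$ tends to $1$. \qed
\end{proof}

Our second object is a flat version of the first.

\begin{definition}
A \defin{plan} with $d$ layers is a finite set $V$ of nodes with sets $L_1,\dots,L_d$ of rules on $V$. A node may have no rule. The plan defines graphs $H_0\subseteq\dots\subseteq H_d$ on $S\times V$. Write $R_j$ for the set of $H_j$-recurrent configurations. Then $H_0=\emptyset$, and
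$$H_{j+1}=H_j\cup\{\text{arcs of rules of $L_{j+1}$ whose source is in $R_j$}\}.$$
The plan is \defin{winning} if there is a node $v$ such that, in $H_d$, the state $\top$ can be reached from every configuration reachable from $(s_0,v)$.
\end{definition}

The idea is that a rule of layer $j+1$ is used only after the earlier layers have run for a long time. Note that $R_0=S\times V$, so the rules of layer $1$ are unrestricted.

\begin{lemma}\label{lem:toplan}
A winning tactic of height $h$ yields a winning plan with $2h+1$ layers.
\end{lemma}

\begin{proof}
For each tactic $\rho:M\to N$ of height at most $h$ we build a plan with $2h+1$ layers. It has a copy of $M$ as entries, which no rule enters, and a disjoint copy of $N$ as exits, which no rule leaves. In its last graph:
\begin{itemize}
\item reachability from entries to exits is the relation $\rho$;
\item an exit is reachable from every configuration that is reachable from an entry.
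\end{itemize}
If $\rho$ is winning, so is this plan. For a set of rules, put them all in layer $1$.

The other cases use the following observation. Embed a plan in a larger one by adding rules that enter its entries or leave its exits. As long as no path leads from its exits back to it, recurrence is unchanged at its non-exit nodes. Indeed, a configuration there that can reach an exit is transient in both plans, and any other reaches the same configurations in both. By induction on the layers, the arcs of the embedded plan are unchanged.

For composition and union, take disjoint copies of the two plans and link them to each other, or to fresh entries and exits, by idle rules of layer $1$.

For $\rho^\sharp$, take a plan for $\rho$ with $d$ layers and link fresh entries to its entries in layer $1$. In layer $d+1$, link each old exit to the corresponding old entry. Configurations at old exits have no outgoing arc in $H_d$, so they are recurrent and all these arcs belong to $H_{d+1}$. Reachability between old entries in $H_{d+1}$ is $\rho^*$, and every path from an old entry can be extended to an old entry. So a configuration at an old entry lies in $R_{d+1}$ exactly when it is $\rho$-recurrent. Finally, link the old entries to fresh exits in layer $d+2$. \qed
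\end{proof}

\begin{lemma}\label{lem:fromplan}
A winning plan with $d$ layers and set of nodes $V$ yields a winning tactic with an expression of size $2^{O(d)}$ that uses only $V$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the identity together with all arcs of $L_j$. Put $\rho_0=\mathrm{id}$ and $\rho_{j+1}=\rho_j\cup\rho_j^\sharp\Lambda_{j+1}$. We claim that $\rho_j^*=H_j^*$. If this holds for $j$, then $\rho_j^\sharp$ is contained in $H_j^*$, ends in $R_j$, and contains $(q,q)$ for every $q\in R_j$. So it holds for $j+1$. As $\top$ is absorbing, every recurrent configuration that can reach $\top$ has state $\top$. Hence $\rho_d^\sharp$ is winning. \qed
\end{proof}

\section{Reachability Objectives}

We can now state the central theorem.

\begin{theorem}\label{th:reach}
In every \onehalf-player reachability game, exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\err(k)=0$ for some $k=2^{O(n^2)}$;
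\item[(ii)] $\err(k)\ge(p/n^2)^{nk}$ for every $k$.
\end{enumerate}
Which case holds depends on $\delta$ only through the supports of its distributions. Given these supports, it can be decided in time $|\Sigma|^{O(1)}2^{O(n^3)}$.
\end{theorem}

We first turn a controller with a small error into a winning tactic. We then bound the height of this tactic, and finally search for a plan with few layers.

\subsection{From controllers to tactics}

Consider a controller with set of nodes $M$ and initial configuration $q_0$. Let $\Good=\{\top\}\times M$, and let $\Dead$ be the set of configurations from which $\Good$ is unreachable. Both sets are closed, the play almost surely enters one of them, and the error is the probability of entering $\Dead$.

\begin{lemma}\label{lem:amplify}
Suppose that a controller with $k$ nodes has error less than $(p/n^2)^{nk}$. Then there is a set of rules on the same nodes, with weights $w(e)\in\mathbb N$, with the following properties. Every node has a rule of weight $0$, and the controller that uses each rule $e$ with probability proportional to $\eps^{w(e)}$ has error $O(\eps)$.
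\end{lemma}

\begin{proof}
We first reduce to at most $n$ rules per node, by a standard convexity argument. For $\theta<1$ let $v(q)=\mathbb E_q[\theta^T]$, where $T$ is the time at which $\top$ is reached. Choose $\theta$ so close to $1$ that $1-v(q_0)<(p/n^2)^{nk}$. The function $v$ is the unique solution of the following linear system: $v=1$ on $\Good$, and for each node $m$ the vector $(v(s,m))_{s\ne\top}$ is the average, over the rules $(m,a,u)$, of the vectors
$$\Big(\theta\sum_t\delta(s,a)(t)\,v(t,u([t]))\Big)_{s\ne\top}\in\mathbb R^{n-1}.$$
By Carath\'eodory's theorem the same average is obtained with $n$ rules. The resulting controller has the same function $v$, so its error is at most $1-v(q_0)$.

We may assume $q_0\notin\Good\cup\Dead$. A \emph{forest} chooses, for each configuration outside $\Good\cup\Dead$, a rule in use and one of its arcs from that configuration, in such a way that the chosen arcs form no cycle. It is \emph{bad} if it leads from $q_0$ to $\Dead$. Its \emph{mass} is the product of the probabilities of its choices. The forest formula for Markov chains \cite[Chap.~6, Lemma~3.3]{FW} states that the probability of entering $\Dead$ is the total mass of the bad forests divided by the total mass of all forests.

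Let $x_e$ be the probability of rule $e$, and let $X(f)$ be the product of the $x_e$ over the choices of a forest $f$. The mass of $f$ lies between $p^{nk}X(f)$ and $X(f)$, and there are at most $n^{2nk}$ forests. If a bad forest maximised $X$, the error would be at least $(p/n^2)^{nk}$. So some forest $f_0$ has $X(f_0)>X(f)$ for every bad $f$.

These are finitely many strict homogeneous linear inequalities in the numbers $-\log x_e$. They therefore have an integer solution $w$. Subtracting a constant from all the weights at one node changes the total weight of every forest by the same amount, so we may take the least weight at each node to be $0$. In the controller defined by $w$, every bad forest has mass $O(\eps)$ times that of $f_0$. \qed
\end{proof}

The weights may satisfy arbitrary linear inequalities. The next lemma removes this arithmetic by speeding up the chain, one power of $\eps$ at a time.

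\begin{lemma}\label{lem:speed}
If there are weights as in Lemma~\ref{lem:amplify}, then there is a winning tactic.
\end{lemma}

\begin{proof}
We consider matrices $P$ on $S\times M$ whose entries are rational functions of $\eps$ and which are stochastic for small $\eps>0$. Each non-zero entry is $\Theta(\eps^r)$ for some $r\in\mathbb N$, called its \emph{order}. Let $P_{\le r}$ be the set of pairs whose entry is non-zero and of order at most $r$. Call $P$ \emph{$K$-fast} if:
\begin{enumerate}
\item[(a)] $P_{\le r}$ is a tactic $M\to M$ for every $r\in\mathbb N$;
\item[(b)] $\Good$ and $\Dead$ are closed, and the probability of entering $\Dead$ from $q_0$ tends to $0$;
\item[(c)] from every configuration, the expected time to enter $\Good\cup\Dead$ is $O(\eps^{-K})$.
\end{enumerate}
The matrix of the weighted controller is $K$-fast for some $K\in\mathbb N$. Indeed, $P_{\le r}$ is the set of arcs of the rules of weight at most $r$, and expected hitting times are rational functions of $\eps$.

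Let $P$ be $K$-fast with $K\ge1$. We construct a $(K-1)$-fast matrix. Let $E=\lim_{\eps\to0}P$, whose support is $G=P_{\le0}$. For a constant $c>0$ define $B$ by
$$P=(1-c\eps)E+c\eps B .$$
Where $E$ is positive, $B=E+(P-E)/(c\eps)$ has a positive limit if $c$ is large enough. Elsewhere $B=P/(c\eps)$. So $B$ is stochastic and $B_{\le r}=P_{\le r+1}$.

We view each step of $P$ as a $B$-step with probability $c\eps$ and as an $E$-step otherwise. The chain observed after each $B$-step has matrix
$$P'=AB,\qquad\text{where }A=c\eps\sum_{j\ge0}(1-c\eps)^jE^j .$$
It has the same absorption probabilities as $P$, which gives (b). If $P$ enters $\Good\cup\Dead$ after $T$ steps, then by Wald's identity the expected number of $B$-steps among them is $c\eps\,\mathbb E[T]$. The observed chain needs at most one further step. This gives (c) with $K-1$.

For (a), the entry $A(q,q')$ is zero unless $(q,q')\in G^*$. In that case it has order $0$ if $q'$ is $G$-recurrent. It has order $1$ otherwise, because $\sum_jE^j(q,q')$ is then finite and positive. Therefore
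$$P'_{\le0}=G^\sharp P_{\le1},\qquad P'_{\le r}=G^\sharp P_{\le r+1}\cup G^*P_{\le r}\quad(r\ge1),$$
and these are tactics.

We thus obtain a $0$-fast matrix $P$; put $G=P_{\le0}$. By Markov's inequality, $P$ enters $\Good\cup\Dead$ within a bounded number of steps with probability at least $1/2$. The same holds for its limit, so all $G$-recurrent configurations lie in $\Good\cup\Dead$. By (b), no $G$-path leads from $q_0$ to $\Dead$. Hence $G^\sharp$ is winning. \qed
\end{proof}

\subsection{Bounding the height}

The height of the tactic just obtained depends on the controller. We now bound it in terms of the arena alone.

\begin{lemma}\label{lem:height}
If there is a winning plan, then there is a winning tactic of height at most $n$.
\end{lemma}

\begin{proof}
Fix the plan, with its nodes $V$, graphs $H_j$ and sets $R_j$. A \emph{$j$-class} is a recurrent class of $H_j$. The $0$-classes are the singletons.

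To use a rule of layer $j+1$, Eve must make sure that she is in $R_j$. We formalise this as follows. A tactic $\tau:V\to V\times\{\text{yes},\text{no}\}$ is viewed as a pair of relations $\tau^+,\tau^-$ on $S\times V$, one for each answer. It is a \emph{$j$-certificate} if $\tau^+\cup\tau^-\subseteq H_j^*$ and the range of $\tau^+$ is contained in $R_j$.

Let $K_j^h$ be the union of all tactics $V\to V$ of height at most $h$ that are contained in $H_j^*$. Let $C_j^h$ be the union of all $j$-certificates of height at most $h$, and put $Y_j^h=(C_j^h)^+$. These unions are finite, so they are tactics of height at most $h$. The relation $K_j^h$ is reflexive and transitive, and it grows with $j$ and $h$. Since a certificate may always answer no, $(C_j^h)^-=K_j^h$. Since $R_j$ is closed under $H_j$,
\begin{equation}\label{eq:KYK}
K_j^h\,Y_j^h\,K_j^h\subseteq Y_j^h .
\end{equation}
We call a $j$-class \emph{$h$-certified} if it meets the domain of $Y_j^h$.

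\begin{fact}\label{fact:arcs}
Let $X$ be closed under $K_j^h$. Suppose that, for all $i<j$, every $i$-class that meets $X$ is $h$-certified. Then for all $i\le j$, every arc of $H_i$ with source in $X$ belongs to $K_i^h$.
\end{fact}

We argue by induction on $i$, the case $i=0$ being empty. Assume the claim for some $i<j$. As $X$ is closed under $K_i^h$, every $H_i$-path from $X$ is in $K_i^h$.

Let $(q,q')$ be an arc of a rule $e\in L_{i+1}$ with $q\in X\cap R_i$. The $i$-class of $q$ is $h$-certified, so it contains both ends of some pair of $Y_i^h$. By (\ref{eq:KYK}), $(q,q)\in Y_i^h$. Consider the tactic that runs $C_i^h$, then applies $e$ if the answer is yes and the node is the source of $e$, and idles otherwise. It has height at most $h$, is contained in $H_{i+1}^*$, and contains $(q,q')$. This proves Fact~\ref{fact:arcs}.

\begin{fact}\label{fact:loop}
Let $D$ be a $j$-class such that, for all $i<j$, every $i$-class contained in $D$ is $h$-certified. Then some $j$-certificate $\sigma$ of height at most $h+1$ has $(q,q)\in\sigma^+$ for all $q\in D$.
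\end{fact}

Add to the nodes a \emph{mode} in $\{\star,0,\dots,j-1\}$, and define a tactic $\rho$ of height at most $h$ as follows.
\begin{itemize}
\item In mode $\star$, either apply $K_j^h$ and stay in mode $\star$, or idle and enter any mode $i<j$.
\item In mode $i$, apply $C_i^h$. Return to mode $\star$ on yes, and stay in mode $i$ on no.
\end{itemize}
Let $\sigma$ start in mode $\star$, apply $\rho^\sharp$, and answer yes exactly when it ends in mode $\star$. All its moves lie in $H_j^*$. It remains to show that $(q,\star)$ is $\rho$-recurrent only if $q\in R_j$, and that it is $\rho$-recurrent whenever $q\in D$.

Suppose that $(q,\star)$ is $\rho$-recurrent, and let $X$ be the set of $K_j^h$-successors of $q$. For $x\in X$ and $i<j$, both $(x,\star)$ and $(x,i)$ are reachable from $(q,\star)$, so both lead back to it. The first shows that $q$ is $H_j$-reachable from $x$. The second shows, by (\ref{eq:KYK}), that $x$ is in the domain of $Y_i^h$. So Fact~\ref{fact:arcs} applies, and $X$ is closed under $H_j$. Hence $q\in R_j$.

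Now let $q\in D$. An $i$-class that meets $D$ is contained in $D$, so Fact~\ref{fact:arcs} applies with $X=D$. Every configuration reachable from $(q,\star)$ lies over $D$. From mode $i$ one can follow $H_i$ into an $i$-class, move inside it to the domain of $Y_i^h$, and return to mode $\star$. From mode $\star$ one can follow $H_j$ back to $q$. So $(q,\star)$ is $\rho$-recurrent. This proves Fact~\ref{fact:loop}.

The last fact says that each increase in height can be charged to a class that disappears.

\begin{fact}\label{fact:count}
For every $j$-class $D$ there are an integer $h\ge 0$ and a $j$-certificate $\tau$ of height at most $h$ such that the domain of $\tau^+$ meets $D$ and the range of $\tau^+$ meets at most $n-h$ of the $j$-classes.
\end{fact}

We argue by induction on $j$. For $j=0$ and $D=\{(s,v)\}$, take $h=0$, and let $\tau$ idle and answer yes exactly at node $v$.

Let $j>0$. Apply the induction hypothesis to all $i$-classes contained in $D$, for all $i<j$, and take one for which $h$ is largest. Let $\tau$ be its $i$-certificate. All these classes are then $h$-certified. The range $I$ of $\tau^+$ is covered by at most $n-h$ of the $i$-classes. Each of them is strongly connected in $H_j$, so it is either contained in a $j$-class or disjoint from $R_j$.

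If $I\subseteq R_j$, then $\tau$ is the required $j$-certificate. Otherwise at least one of the covering classes is disjoint from $R_j$. Run the certificate $\sigma$ of Fact~\ref{fact:loop}. If it answers no, answer no. If it answers yes, run $\tau$ and give its answer. This tactic has height at most $h+1$ and can answer yes from $D$. When it answers yes it ends in $I\cap R_j$, which meets at most $n-h-1$ of the $j$-classes. This proves Fact~\ref{fact:count}.
\smallskip

In Fact~\ref{fact:count} the range is non-empty, so $h\le n-1$. Hence every class is $(n-1)$-certified. Fact~\ref{fact:arcs} with $X=S\times V$ now gives $K_d^{n-1}=H_d^*$. As in Lemma~\ref{lem:fromplan}, the tactic $(K_d^{n-1})^\sharp$ is winning, and its height is at most $n$. \qed
\end{proof}

\subsection{Finding a plan}

\begin{lemma}\label{lem:algo}
If there is a winning plan with $d$ layers, then there is one with $d$ layers and at most $2^{nd}$ nodes. Its existence can be decided in time $|\Sigma|^{O(1)}2^{O(n^2d)}$.
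\end{lemma}

\begin{proof}
We consider plans whose nodes are tuples $v=(v_1,\dots,v_d)$ of subsets of $S$. Let $B_0$ be the set of all configurations, and let $B_j=\{(s,v)\mid s\in v_j\}$. Let $\hat H_j$ consist, for all $i\le j$, of the arcs of $L_i$ with source in $B_{i-1}$. Call the plan \emph{consistent} if:
\begin{enumerate}
\item for $1\le j\le d$, every arc of $\hat H_j$ with source in $B_j$ ends in $B_j$;
\item for $1\le j<d$, every such arc lies on a cycle of $\hat H_j$, and $B_j$ is $\hat H_j$-reachable from every configuration;
\item the state $\top$ is $\hat H_d$-reachable from every configuration of $B_d$.
\end{enumerate}
For $j<d$, conditions 1 and 2 say that $B_j$ is the set of $\hat H_j$-recurrent configurations. By induction, $\hat H_j=H_j$ for all $j\le d$. So a consistent plan that has a node $v$ with $s_0\in v_d$ is winning.

Conversely, take a winning plan, and let $W$ be the set of configurations that are $H_d$-reachable from its initial configuration. Map each node $m$ to the tuple formed by the sets of states that occur with $m$ in $R_1,\dots,R_{d-1},W$, and map the rules accordingly. In the image, the arcs of $\hat H_j$ are exactly the images of the arcs of $H_j$. A configuration is in $R_j$ (for $j<d$) or in $W$ exactly when its image is in $B_j$ or in $B_d$, respectively. Images of paths and cycles are paths and cycles. So the image is consistent, and the initial node is mapped to a tuple $v$ with $s_0\in v_d$.

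For the algorithm, start with all $2^{nd}$ tuples and all rules in all layers. There are at most $d|\Sigma|2^{nd(n+1)}$ layered rules. Repeat the following for as long as possible. Delete from its layer a rule that has an arc violating condition 1 or the cycle condition. Delete a node that has a configuration violating a reachability condition, together with all rules that mention it. A violation persists in every smaller plan that contains the offending rule or node. So nothing that belongs to a consistent plan is ever deleted, and the process ends with the greatest consistent plan. We accept if it has a node $v$ with $s_0\in v_d$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:reach}}

Run the algorithm of Lemma~\ref{lem:algo} with $d=2n+1$. It reads only the supports of $\delta$.

If it accepts, there is a winning plan with $2n+1$ layers and $2^{O(n^2)}$ nodes. Lemmas~\ref{lem:fromplan} and~\ref{lem:sound} then give (i).

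Suppose that (ii) fails. Lemmas~\ref{lem:amplify} and~\ref{lem:speed} give a winning tactic, and Lemma~\ref{lem:toplan} gives a winning plan. Lemma~\ref{lem:height} gives a winning tactic of height at most $n$. A second application of Lemma~\ref{lem:toplan} gives a winning plan with $2n+1$ layers, so the algorithm accepts. Since (i) and (ii) exclude each other, the theorem follows. \qed

\subsection{Complexity Lower Bound}

\begin{theorem}\label{th:hard}
Limit-sure winning with bounded memory is \textsc{ExpTime}-complete for \onehalf-player reachability games.
\end{theorem}

\begin{proof}
It is \textsc{ExpTime}-hard to decide whether Eve can almost surely avoid a set $U$ in a \onehalf-player game \cite{CDH}. By the subset construction, there are two cases. Either she avoids $U$ surely with a finite controller, or every pure strategy allows a path of length at most $2^n$ into $U$.

Make $U$ absorbing. From every other state, go to a new target $\top$ with probability $1/2$, and move as before otherwise. In the first case, the controller has error $0$. In the second, every strategy has error at least $(p/2)^{2^n}$. \qed
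\end{proof}

\subsection{Blind games}

The \defin{Markov monoid} \cite{FGKO} of a blind arena is the least set of relations on $S$ that contains the identity and the supports of the actions, and is closed under composition and under $x\mapsto x^\sharp$ for idempotent $x$. The Markov monoid algorithm tests, in polynomial space, whether one of these relations maps $s_0$ only to $\top$.

\begin{corollary}\label{cor:blind}
In a blind \onehalf-player reachability game, Eve wins limit-surely with bounded memory if and only if the Markov monoid algorithm accepts.
\end{corollary}

\begin{proof}
Elements of the monoid are tactics on a single node, which gives one direction. For the other, call a \emph{piece} any relation $\{((s,m),(t,m'))\mid(s,t)\in x\}$ with $x$ in the monoid. It suffices to show that every tactic is a union of pieces, and only the case of $\rho^\sharp$ needs an argument.

Let $(q,q')\in\rho^\sharp$, and let $m'$ be the node of $q'$. We use pieces contained in $\rho^*$. Pieces are total on states and $q'$ is recurrent, so every node reachable from $m'$ leads back to $m'$. Treating the states one after another, we find a piece $y$ from $m'$ to $m'$ under which every state has a $\rho$-recurrent successor. This remains true when $y$ is replaced by an idempotent power. A $y$-recurrent state is reachable from such a successor, so it is $\rho$-recurrent at $m'$. Thus $y^\sharp$ gives a piece contained in $\rho^\sharp$. Precede it by a piece containing $(q,q')$, and follow it by a piece leading from a $y^\sharp$-successor of $q'$ back to $q'$. The result is a piece that contains $(q,q')$ and is contained in $\rho^\sharp$. \qed
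\end{proof}

\section{Parity Objectives}\label{sec:parity}

The dichotomy extends to parity objectives, and hence to $\omega$-regular objectives given by deterministic parity automata.

\begin{theorem}\label{th:parity}
In every \onehalf-player parity game, either $\err(k)=0$ for some $k=2^{n^{O(1)}}$, or $\err(k)\ge\big(p/(n+2)^2\big)^{(n+2)k}$ for every $k$. Deciding which case holds is \textsc{ExpTime}-complete.
\end{theorem}

\begin{proof}
We use the main result of \cite{CCT}. In a \onehalf-player parity game one can decide in exponential time whether some controller wins almost surely, and if so, there is one with exponentially many nodes.

Let $\mathcal X$ be the family of sets $X\subseteq S$ such that a single controller wins almost surely from every state of $X$. To test a non-empty $X$, add an initial state that leads at random to indistinguishable copies of the states of $X$, and apply \cite{CCT}. So $\mathcal X$ is computable in exponential time, and each $X\in\mathcal X$ has a controller $\varphi_X$ of exponential size.

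We build a reachability game by adding a target $\top$, a losing sink $\bot$, and an action $\mathit{commit}_X$ for each $X\in\mathcal X$. This action leads to $\top$ from the states of $X$ and to $\bot$ from the other states of $S$. Write $\err'$ for the error function of the new game.

A controller for the new game gives one for the parity game, with no larger error, by starting $\varphi_X$ in place of $\mathit{commit}_X$. This adds exponentially many nodes.

Conversely, take a controller for the parity game. In each recurrent class of its Markov chain, the objective holds with probability $0$ or $1$. Let $X_m$ be the set of states $s$ such that $(s,m)$ lies in a class where it holds with probability $1$. Then $X_m\in\mathcal X$. Modify the controller so that at each node $m$ it plays $\mathit{commit}_{X_m}$ with probability $\lambda$. As $\lambda\to0$, the probability of reaching $\top$ tends to the original probability of winning. So $\err'(k)\le\err(k)$.

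It remains to apply Theorem~\ref{th:reach} to the new game, which has $n+2$ states and exponentially many actions. Hardness follows from Theorem~\ref{th:hard}. \qed
\end{proof}

\section{Games with an Opponent}

We return to two-player games, where Theorem~\ref{th:parity} has no counterpart.

\begin{theorem}\label{th:two}
It is undecidable whether Eve wins limit-surely with bounded memory
\begin{enumerate}
\item[(a)] in reachability games, even with deterministic transitions and ${\sim_E}={\sim_A}$;
\item[(b)] in B\"uchi games, even if Eve is blind and Adam is perfectly informed.
\end{enumerate}
\end{theorem}

Both games are played in rounds. A round leads to a winning sink $\top$, to a losing sink $\bot$, or to the next round.

\subsection{Reachability}

Take a deterministic Turing machine with initial configuration $c_0$, and write $u\vdash v$ for its one-step relation on words. This relation is recognised by a finite automaton that reads $u$ and $v$ in parallel, and it changes lengths by at most one.

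The players observe only the beginnings of rounds. In a round, Eve plays either a special action $\bullet$ or a word $x$ followed by an end marker. At the same time, Adam plays either $\bullet$ or two words $u,v$ in parallel, each followed by an end marker. If Eve plays $\bullet$, the round ends at once. It leads to $\bot$ if Adam played $\bullet$, and to $\top$ otherwise. If she plays $x$, the round ends one step after her marker, and it leads
\begin{itemize}
\item to $\top$ if Adam played $\bullet$ and $x=c_0$;
\item to $\bot$ if $u\vdash v$ and $x=u$;
\item to $\top$ if $u\vdash v$ and $x=v\ne u$;
\item to the next round in all other cases.
\end{itemize}
If $u\vdash v$ and $x\in\{u,v\}$, both of Adam's markers have appeared by the end of the round. So finitely many states suffice to compute the outcome.

Suppose that the machine halts, with run $c_0\vdash\dots\vdash c_N$. In each round Eve plays $c_i$ with probability proportional to $\eps^{N-i}$, and $\bullet$ with probability proportional to $\eps^{N+1}$. The memory does not depend on $\eps$. Whatever Adam plays, the probability of $\top$ in the round is $\Omega(\eps^{N+1})$, and the probability of $\bot$ is at most $\eps$ times that of $\top$. So the error is at most $\eps$.

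Suppose that the run $c_0\vdash c_1\vdash\cdots$ is infinite. In each round Adam plays $\bullet$ with probability $1/2$, and $(c_i,c_{i+1})$ with probability $2^{-i-2}$. Against each choice of Eve, $\top$ is at most twice as likely as $\bot$. So every strategy has error at least $1/3$. This proves (a). \qed

\subsection{B\"uchi objectives}

The idea is that an opponent who watches Eve can compare products of her waiting times. We first isolate the problem that we encode.

Let $\mathcal N$ be a nondeterministic automaton whose states have weights $\mathrm{wt}(q)\in\{-1,0,1\}$. A \defin{solution} is a word $a_1\cdots a_\ell$ with reals $r_1,\dots,r_\ell\ge0$ such that every accepting run $q_0\cdots q_\ell$ on this word satisfies $\sum_i r_i\,\mathrm{wt}(q_{i-1})>0$.

\begin{lemma}
The existence of a solution is undecidable.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be an automaton with transition weights in $\{-1,0,1\}$. It is undecidable whether some non-empty word has positive total weight on all its accepting runs \cite{Krob,ABK}.

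Let $\mathcal N$ read words in which every letter is doubled. It simulates $\mathcal W$, placing each weight $+1$ on the odd position of the pair and each weight $-1$ on the even position. For every odd position and every even position, it has a further accepting run with weight $-1$ on the former, $+1$ on the latter, and $0$ elsewhere. On the empty word, and on words that are not doubled, it has an accepting run with all weights $0$.

In a solution, every $r_i$ at an odd position is smaller than every $r_i$ at an even position. So each accepting run of $\mathcal W$ has more weights $+1$ than $-1$. Conversely, given such a word, take $r_i=L$ at odd positions and $r_i=L+1$ at even positions, with $L$ larger than its length. \qed
\end{proof}

\noindent{\bf The game.} Eve's actions are $\mathit{wait}$, the letters of $\mathcal N$, and the round-ending actions $\mathit{stop}$, $\mathit{abort}$ and $x_q$, the last for each state $q$ of weight $-1$. A \emph{cell} is a block of waits followed by one other action. The state records Eve's last action, so Adam sees it.

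A round starts with a step in which Eve's action is ignored. Adam places a token on an initial state of $\mathcal N$ and chooses a \emph{test} or a \emph{probe}. In a test, with probability $1/2$ the token is \emph{live}, and with probability $1/2$ it is replaced by a \emph{reference}. In a probe the token is not live. The round then obeys the following rules.
\begin{enumerate}
\item When Eve plays a letter, Adam moves the token along a transition on that letter. He may discard the token at any time. If the token is on a state of weight $+1$, it survives the letter only if Adam \emph{throws} at that very step. A throw at any other step discards it.
\item A live token on $q$ leads to $\bot$ if Eve plays $x_q$, or if she plays $\mathit{stop}$ and $q$ is accepting.
\item Once in a probe, at a step when the token is on a state $q$ of weight $-1$, Adam may \emph{challenge}. If Eve plays $x_q$ at that step, the play goes to $\top$. Otherwise the token becomes live when it next moves.
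\item Each letter destroys the reference with probability $1/2$. If the reference is still present, $\mathit{stop}$ leads to $\top$.
\end{enumerate}
Eve wins if the play reaches $\top$ or contains infinitely many probes. This is a B\"uchi objective.

\begin{lemma}
If $\mathcal N$ has a solution, then Eve wins limit-surely with bounded memory.
\end{lemma}

\begin{proof}
After perturbing and scaling, we may assume that the $r_i$ are positive integers and that every accepting run has $\sum_i r_i\,\mathrm{wt}(q_{i-1})>\ell$. Put $f_\ell(q)=0$ if $q$ is accepting and $f_\ell(q)=\infty$ otherwise, and define
$$g_i(q)=\min\{f_i(q')\mid q\xrightarrow{a_i}q'\},\qquad f_{i-1}(q)=g_i(q)+r_i\,\mathrm{wt}(q)-1 .$$
Then $f_0(q)\ge1$ for every initial $q$. Fix a large integer $D$, and let $\eps^\infty=0$.

At each step of cell $i\le\ell$, Eve plays $a_i$ with probability $\eps^{r_i}$, plays each $x_q$ with probability $\eps^{D+g_i(q)-1}$, and waits otherwise. After cell $\ell$ she plays $\mathit{stop}$ with probability $\eps^D$ and aborts otherwise. As $D$ is large, she completes the word with probability tending to $1$.

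By backward induction, a live token on $q$ after $i$ cells leads to $\bot$ with probability $O(\eps^{D+f_i(q)})$. Indeed, in cell $i$ a throw succeeds with probability at most $\eps^{r_i}$, and $x_q$ is played with probability at most $\eps^{-r_i}\eps^{D+g_i(q)-1}$.

So a test gives $\bot$ with probability $O(\eps^{D+1})$ and $\top$ with probability $\Theta(\eps^D)$. A challenge in cell $i$ gives $\bot$ with probability $O(\eps^{D+g_i(q)})$ and $\top$ with probability $\eps^{D+g_i(q)-1}$. In every round, then, the probability of $\bot$ is $O(\eps)$ times that of $\top$. Hence $\bot$ has total probability $O(\eps)$. Almost every play that avoids both sinks has infinitely many rounds and only finitely many tests, so Eve wins it. \qed
\end{proof}

\begin{lemma}
If $\mathcal N$ has no solution, then $\err(k)>0$ for every $k$.
\end{lemma}

\begin{proof}
Fix a controller with $k$ nodes. We write $\kappa$ for positive constants that depend only on $k$ and $\mathcal N$, and we show that Adam wins with probability at least $\kappa$.

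\emph{Reduction to one round.} Eve is blind, so her behaviour does not depend on Adam's. Her nodes at the start of the first cell of successive rounds form a Markov chain, with an extra sink for a round that never ends. Some recurrent class $C$ of this chain is reached with probability at least $1/(k+1)$. Adam can \emph{pass} a round by probing and discarding the token. If $C$ is the extra sink, he always passes, and he wins when $C$ is reached.

Otherwise, start a round from the stationary distribution of $C$. For a one-round strategy $\beta$ of Adam, let $p_\top(\beta)$ and $p_\bot(\beta)$ be the probabilities of the two sinks. All tests have the same value $\mu$ of $p_\top$. If $\mu=0$, Adam passes for a long time and then tests forever. He wins if $C$ was reached in the meantime.

So let $\mu>0$. It suffices to find $\beta$ with $p_\bot(\beta)>0$ and $p_\bot(\beta)\ge\kappa\,p_\top(\beta)$. Adam then plays $\beta$ with probability $\lambda$ in each round and passes otherwise. Conditionally on reaching $C$, the probability of $\bot$ tends to $p_\bot/(p_\bot+p_\top)$ as $\lambda\to0$.

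\emph{A dominant word.} Describe a round that ends in $\mathit{stop}$ by its sequence $m_0a_1m_1\cdots a_\ell m_\ell$ of letters and of nodes at the starts of cells. Then $2\mu$ is the sum of the probabilities of these sequences, each multiplied by $2^{-\ell}$. Decompose each sequence into a path without repeated nodes and one closed walk at each node of this path. The closed walks at a node contribute a factor of at most $\sum_j2^{-j}=2$. So some sequence with $\ell<k$ has probability at least $\kappa\mu$. We fix it.

Conditionally on this sequence, the lengths of the cells are independent. Let $N_i\ge1$ be an integer median of the length of cell $i$. Then this length is at least $N_i$ with probability at least $1/2$, and it takes some value $t_i\le N_i$ with probability at least $1/(2N_i)$. The numbers $r_i=\log N_i$ do not give a solution. So there is an accepting run $q_0\cdots q_\ell$ with
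\begin{equation}\label{eq:prod}
\prod_{i\text{ negative}}N_i\ \ge\ \prod_{i\text{ positive}}N_i ,
\end{equation}
where the sign of cell $i$ is that of $\mathrm{wt}(q_{i-1})$.

\emph{Following the run.} We define events on Eve's actions, no longer conditioning on her nodes. Let $Z_i$ be the event that the first $i$ cells end with $a_1,\dots,a_i$, and that among them each positive cell $j$ has length $t_j$ and each negative cell $j$ has length at least $N_j$. For a negative cell $j$, let $X_j$ be the event that $Z_{j-1}$ holds and cell $j$ ends with $x_{q_{j-1}}$. Let $X_{\ell+1}$ be the event that $Z_\ell$ holds and the next cell ends with $\mathit{stop}$. By the choice of the sequence,
\begin{equation}\label{eq:last}
\Pr(X_{\ell+1})\ \ge\ \kappa\mu\prod_{i\text{ positive}}N_i^{-1}.
\end{equation}
Adam \emph{follows the run} by moving the token along $q_0\cdots q_\ell$, throwing at step $t_i$ of each positive cell $i$, and discarding the token as soon as some $Z_i$ fails.

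Let $J$ consist of the negative cells and $\ell+1$. Take consecutive elements $j<j'$ of $J$, and $1\le t\le N_j$. Consider the probe that follows the run and challenges at step $t$ of cell $j$. Its value $p_\top$ is the probability that $Z_{j-1}$ holds and $x_{q_{j-1}}$ is played at that step. Its value $p_\bot$ is at least $\Pr(X_{j'})$, because on $X_{j'}$ cell $j$ lasts at least $N_j$ steps and ends with $a_j$.

If one of these probes has $p_\bot>p_\top$, we are done. Otherwise, summing over $t$ gives $\Pr(X_j)\ge N_j\Pr(X_{j'})$. By (\ref{eq:prod}) and (\ref{eq:last}), the least element $j$ of $J$ then has $\Pr(X_j)\ge\kappa\mu$. The test that follows the run has $p_\bot\ge\Pr(X_j)/2$ and $p_\top=\mu$, as required. \qed
\end{proof}

The three lemmas together prove Theorem~\ref{th:two}(b).

\section{Discussion}

For partially observable Markov decision processes, limit-sure winning is undecidable only because strategies can count. Below logarithmic memory the problem is decidable for all parity objectives, and it has the same complexity as almost-sure reachability.

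Theorem~\ref{th:two} leaves one natural two-player case, which we have not been able to settle: reachability against a perfectly informed Adam. Our reduction lets him probe at no risk and uses the B\"uchi objective to stop him from probing forever, so it does not apply. The proof of Lemma~\ref{lem:speed} does not apply either. It replaces an unlikely early exit from a loop by an explicit one, and an opponent can wait until such an exit has passed.

Our controllers may also update their memory at random. The finite-memory strategies of \cite{GS,ACSS} randomise only their actions. The lower bounds on the error apply to them as well, but we have not determined whether case~(i) can always be realised by such strategies.

Finally, Lemma~\ref{lem:algo} computes a greatest fixpoint over tuples of sets of states. It would be interesting to evaluate it symbolically, as is done for almost-sure winning.

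\end{document}
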